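\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Norm}{N}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bb}{\mathbf{b}}
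\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Surjectivity of arboreal Galois representations in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a number field $k$ and a degree $d\geq 2$, we deduce from Vojta's conjecture that $100\%$ of the monic integral polynomials of degree $d$ over $k$ have surjective arboreal Galois representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Galois groups of the iterates of a random polynomial over a number field $k$. Let $\fo$ be the ring of integers of $k$, let $d\geq 2$, and let
$$
f(x)=x^d+a_1x^{d-1}+\dots+a_d\in\fo[x].
$$
Write $f^n$ for the $n$th iterate of $f$ and $G_n(f)$ for its Galois group over $k$. If $f^n$ is separable, then the roots of $f^0,\dots,f^n$ form a $d$-ary rooted tree, in which the parent of $\alpha$ is $f(\alpha)$. Thus $G_n(f)$ is a subgroup of the automorphism group $W_n$ of this tree, which is the $n$-fold wreath product of $S_d$. The \emph{arboreal representation} of $f$ is said to be \emph{surjective} if $f^n$ is separable and $G_n(f)=W_n$ for every $n\geq 1$.

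In 1985, Odoni \cite[Thm.~I]{Odo} proved that the generic monic polynomial in characteristic zero has this property. He conjectured that every Hilbertian field of characteristic zero carries an example in every degree. Dittmann and Kadets \cite{DK} showed that this is too much to ask. Over number fields, however, the conjecture is true. Looper \cite{Loo} treated prime degrees over $\QQ$, further cases are due to Benedetto and Juul \cite{BJ} and to Kadets \cite{Kad}, and the general case is due to Specter \cite{Spe}.

The polynomials in these papers are specially constructed, as are the earlier quadratic examples of Stoll \cite{Sto}, and they leave open what happens for a typical polynomial. Let $|f|$ be the largest absolute value of a complex conjugate of any $a_i$. We say that a property holds for $100\%$ of $f$ if the proportion of those $f$ with $|f|\leq B$ which enjoy it tends to $1$ as $B\to\infty$. The density form of Odoni's problem is as follows.

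\begin{question}\label{q}
Is the arboreal representation surjective for $100\%$ of the monic polynomials $f\in\fo[x]$ of degree $d$?
\end{question}

For each fixed $n$, Odoni's theorem and Hilbert's irreducibility theorem give $G_n(f)=W_n$ for $100\%$ of $f$. The difficulty is to treat all $n$ at once. For $\ell$-adic representations one can reduce to a finite level, because the Frattini subgroup is open (see \cite[\S 10.6]{Ser}). The following example shows that no such reduction is possible here.

\begin{example}
Let $f(x)=(x+t)^2+c-t$ and let $c_n\in\ZZ[c]$ be the $n$th iterate of $0$ under $x^2+c$. For $n\geq 2$ the discriminant of $f^n$ is $c_n-t$ times a square. Hence surjectivity fails whenever $t=c_n-y^2$ with $c,y\in\fo$. These equations define rational double covers of the $(c,t)$-plane with distinct branch curves. Any finite collection of irreducible covers of the plane therefore remains irreducible on pulling back to one of them. By Hilbert's irreducibility theorem, the set of $f$ for which surjectivity fails is not thin.
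\end{example}

We answer Question \ref{q} in all degrees, using Vojta's conjecture for algebraic points of bounded degree. The form that we need is recorded as Conjecture \ref{con:V}.

\begin{theorem}\label{thm:main}
Let $k$ be a number field and let $d\geq 2$. Assume Vojta's conjecture over $k$. Then the arboreal representation is surjective for $100\%$ of the monic polynomials $f\in\fo[x]$ of degree $d$.
\end{theorem}

As reported in \cite{Ann}, a proof of Vojta's conjecture was announced by Alp\"oge on 7 December 2026. We have not checked that proof, nor compared its formulation with ours. We therefore keep the conjecture as a hypothesis, and Theorem \ref{thm:main} is conditional to that extent. Nothing else unproved is used.

The theorem is a combination of two results. The first is unconditional.

\begin{theorem}\label{thm:criterion}
For $100\%$ of the monic $f\in\fo[x]$ of degree $d$, the following is true for every $n\geq 2$. If $f^n$ is separable, $G_{n-1}(f)=W_{n-1}$, and $G_n(f)$ contains a transposition of the roots of $f^n$, then $G_n(f)=W_n$.
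\end{theorem}

The second supplies the transpositions. Put $r=d-1$, let $\gamma_1,\dots,\gamma_r$ be the roots of $f'$, and let
$$
R_n(f)=\prod_{i=1}^r f^n(\gamma_i)\in\fo[1/d].
$$

\begin{theorem}\label{thm:primes}
Assume Vojta's conjecture over $k$. There is an integer $n_0=n_0(k,d)$ such that $100\%$ of the monic $f\in\fo[x]$ of degree $d$ have the following property. For every $n\geq n_0$ there is a prime $\fp\nmid d!$ of $\fo$ with
$$
\ord_\fp R_n(f)=1\quad\text{and}\quad \ord_\fp R_m(f)=0\quad(1\leq m<n).
$$
\end{theorem}

It is essential that $n_0$ does not depend on $f$. To achieve this we apply Vojta's inequality on a variety which carries both the coefficients of $f$ and its critical orbits. The main obstacle is then the exceptional set in the conjecture. We know nothing about this set, and the critical orbits must be shown to avoid it from a fixed time onwards. The idea is that a polynomial relation between several critical orbits would force a large square factor into the values of a polynomial in fewer of them. This allows an induction on the number of critical points.

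We finish by comparing Theorem \ref{thm:main} with earlier conditional results; see \cite{Jon} for background. Gratton, Nguyen and Tucker \cite{GNT} used the $abc$ conjecture to find square-free primitive prime divisors in a fixed orbit, with applications to quadratic polynomials. Their device of applying a Diophantine inequality a few steps back along the orbit is used throughout \S\ref{s:vojta}. Bridy and Tucker \cite{BT} proved a finite index theorem for eventually stable cubic polynomials under Vojta's conjecture, relying on Huang's estimate \cite{Hua} for greatest common divisors. Matsuzawa \cite{Mat} has combined Vojta's conjecture with bounds for the multiplicities of iterates in higher dimension, as we do in Lemmas \ref{lem:pullback} and \ref{lem:vojta}. These results concern one map at a time. Uniformity was obtained by Hindes \cite{Hin}, who applied Vojta's conjecture to one-parameter families of quadratic polynomials. To our knowledge the full family of degree $d$ polynomials over a number field has not been treated before.

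The paper is arranged as follows. In \S\ref{s:strategy} we deduce Theorem \ref{thm:main} from Theorems \ref{thm:criterion} and \ref{thm:primes}. In \S\ref{s:orbits} we collect unconditional facts about critical orbits. Theorem \ref{thm:primes} is proved in \S\ref{s:vojta}. Theorem \ref{thm:criterion} is proved in \S\ref{s:sieve}, which can be read on its own.

\section{Proof of Theorem \ref{thm:main} --- strategy}\label{s:strategy}

The proof has three steps.
\begin{enumerate}
\item Ramification produces a transposition in $G_n(f)$ for every $n\geq n_0$.
\item Hilbert's irreducibility theorem deals with the levels $n\leq n_0$.
\item Theorem \ref{thm:criterion} carries surjectivity from each level to the next.
\end{enumerate}

\subsubsection*{Step 1}
The chain rule gives
\begin{equation}\label{eq:disc}
\disc(f^n)=\pm d^{d^n}\disc(f^{n-1})^d\,R_n(f)\qquad(n\geq1),
\end{equation}
where $\disc(f^0)=1$. Suppose that $f$ satisfies the conclusion of Theorem \ref{thm:primes}. Then every $R_m(f)$ is non-zero, so every iterate is separable. Let $n\geq n_0$ and let $\fp$ be the prime provided by the theorem. By \eqref{eq:disc} we have $\ord_\fp\disc(f^n)=1$. The discriminant of the \'etale algebra $k[x]/(f^n)$ therefore also has valuation $1$ at $\fp$. It follows that exactly one prime of this algebra above $\fp$ is ramified, with ramification index $2$ and residue degree $1$. Thus an inertia group at $\fp$ acts on the roots of $f^n$ through a transposition.

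\subsubsection*{Step 2}
By \cite[Thm.~I]{Odo}, the $n_0$th iterate of the generic monic polynomial of degree $d$ over $k$ has Galois group $W_{n_0}$. The quantitative form of Hilbert's irreducibility theorem \cite{Coh} shows that $G_{n_0}(f)=W_{n_0}$ for $100\%$ of $f$. For these $f$ we have $G_n(f)=W_n$ for all $n\leq n_0$.

\subsubsection*{Step 3}
For $100\%$ of $f$ the conclusions of Step 1, Step 2 and Theorem \ref{thm:criterion} hold together. Induction on $n$ then gives $G_n(f)=W_n$ for every $n$. This proves Theorem \ref{thm:main}, subject to Theorems \ref{thm:criterion} and \ref{thm:primes}.

\medskip

We now fix some notation. From here on $f$ runs over monic polynomials in $\fo[x]$ of degree $d$ with $|f|\leq B$, and a property which holds for $100\%$ of $f$ is allowed to involve $B$. A statement about $f$ and $n$ holds \emph{eventually} if there is an $n_0$, independent of $f$ and $B$, such that for $100\%$ of $f$ it is true for all $n\geq n_0$. This notion is preserved by finite conjunctions and by shifting $n$ by a constant.

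Let $S$ consist of the archimedean places of $k$ and the primes dividing $d!$. We write $h$ for the absolute logarithmic height. For a finite extension $L/k$ of absolute discriminant $\Delta_L$, put $\delta(L)=\log|\Delta_L|/[L:\QQ]$. For a non-zero $S$-integer $z\in L$, put
$$
\rad_L(z)=\sum_{\fP\mid z}\frac{\log\Norm\fP}{[L:\QQ]},\qquad
\exc_L(z)=\sum_{\fP\mid z}(\ord_\fP z-1)\frac{\log\Norm\fP}{[L:\QQ]},
$$
where $\fP$ runs over primes of $L$ not lying above $S$.

For each $f$ we fix any ordering $\gamma_1,\dots,\gamma_r$ of its critical points, and we set
$$
L_f=k(\gamma_1,\dots,\gamma_r),\qquad \bb=(\gamma_1,\dots,\gamma_r,f(0)),\qquad
\x_n=(f^n(\gamma_1),\dots,f^n(\gamma_r)).
$$
All coordinates of $\bb$ and $\x_n$ are $S$-integers of $L_f$.

\section{Critical orbits}\label{s:orbits}

\subsection{The size of a typical orbit}

A typical monic polynomial has one critical point which escapes to infinity much faster than the others. This leads to the following result.

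\begin{lemma}\label{lem:size}
There are constants $c_1,c_2>0$, depending only on $k$ and $d$, such that $100\%$ of $f$ satisfy the following.
\begin{enumerate}
\item $h(\bb)+\delta(L_f)\leq c_2\log B$.
\item $c_1d^n\log B\leq h(f^n(\gamma_i))\leq c_2d^n\log B$ for all $i$ and all $n\geq 1$.
\item $f^m(\gamma_i)\neq f^n(\gamma_j)$ whenever $i\neq j$ and $m\geq n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $d\gamma_i$ are algebraic integers of bounded degree whose conjugates are $O(B)$. This gives (1). The upper bound in (2) follows on iterating the inequality $h(f(x))\leq dh(x)+\log((d+1)B)$.

Fix an embedding $k\subset\CC$ and put $\eta=1/(4d)$. We may assume that $B$ is large, that $|a_1|\geq B^{1-\eta}$, and that $f'$ is irreducible over $k$. Compare $f'$ with its term $(d-1)a_1x^{d-2}$ on the circle $|x|=CB^\eta$, for a large constant $C$. Rouch\'e's theorem shows that $d-2$ of the complex critical points are $O(B^\eta)$. Each such point $\gamma$ has $f(\gamma)\ll B^{5/4}$. The remaining one is $\gamma^*=-(d-1)a_1/d+O(B^\eta)$, and
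$$
|f(\gamma^*)|=|\gamma^*|^{d-1}|\gamma^*+a_1|+O(B^{d-1})\gg B^{d-1/4}\geq B^{7/4}.
$$
We have $|f(x)|\geq\frac12|x|^d$ for $|x|\geq B^{3/2}$, and $|f(x)|\leq 2\max(|x|,B^{3/2})^d$ for all $x$. Putting $U=2B^{3/2}$, we find by induction that
\begin{equation}\label{eq:escape}
|f^n(\gamma)|\leq\tfrac12U^{d^{n-1}}\quad(\gamma\neq\gamma^*),\qquad
|f^n(\gamma^*)|\geq 2U^{d^{n-1}},
\end{equation}
for all $n\geq1$. As $f'$ is irreducible, for each $i$ there is a $k$-embedding of $L_f$ in $\CC$ taking $\gamma_i$ to $\gamma^*$. Both (3) and the lower bound in (2) now follow from \eqref{eq:escape}.
\end{proof}

\subsection{The generic orbit}

Let $\Lambda=\fo_S[\Gamma_1,\dots,\Gamma_r,T]$ be a polynomial ring in $d$ variables, with fraction field $K$, and let
$$
\varphi(x)=T+d\int_0^x\prod_{i=1}^r(t-\Gamma_i)\,\mathrm{d}t\in\Lambda[x].
$$
This is monic of degree $d$, and it specialises to $f$ at the point $\bb$. We call the elements $\varphi^j(\Gamma_i)$ with $j\geq1$ \emph{postcritical}.

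\begin{lemma}\label{lem:valuation}
There is a non-archimedean absolute value on $K$, and there are $\QQ$-linearly independent real numbers $\theta_1,\dots,\theta_r>2$, such that
$$
\log|\Gamma_i|<2\quad\text{and}\quad\log|\varphi^j(\Gamma_i)|=d^{j-1}\theta_i
$$
for all $i$ and all $j\geq1$. In particular the postcritical elements are distinct and non-zero, and none of them is a critical point of $\varphi$.
\end{lemma}

\begin{proof}
Choose $\QQ$-linearly independent reals $1<w_1<\dots<w_r<2$. Take the monomial absolute value, trivial on $k$, with $\log|\Gamma_i|=w_i$ and $|T|=1$. We have
$$
\varphi(\Gamma_i)=T+d\sum_{J\subset\{1,\dots,r\}}\frac{(-1)^{\#J}}{d-\#J}\,\Gamma_i^{d-\#J}\prod_{l\in J}\Gamma_l.
$$
The largest monomial is $\Gamma_i^{i+1}\Gamma_{i+1}\cdots\Gamma_r$. It arises from $J=\{l:l>i\}$ and $J=\{l:l\geq i\}$, with total coefficient $\pm d(\frac1i-\frac1{i+1})\neq0$. So we may take
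$$
\theta_i=(i+1)w_i+w_{i+1}+\dots+w_r>d.
$$
These numbers are linearly independent, since they are related to the $w_i$ by an invertible triangular matrix. Finally, $|\varphi(x)|=|x|^d$ whenever $\log|x|>2$.
\end{proof}

Call a non-zero polynomial $Q\in\Lambda[x_1,\dots,x_r]$ \emph{admissible} if, in $K[x_1,\dots,x_r]$, it is square-free and has no factor $x_i-w$ with $w$ postcritical. For $\ell\geq0$ we put
$$
Q^{[\ell]}=Q(\varphi^\ell(x_1),\dots,\varphi^\ell(x_r)),
$$
so that $Q(\bb,\x_n)=Q^{[\ell]}(\bb,\x_{n-\ell})$. We write $\deg Q$ for the total degree in the $x_i$.

\begin{lemma}\label{lem:pullback}
Let $Q$ be admissible and let $\ell\geq0$. Then $Q^{[\ell]}$ is square-free over $K$, and it vanishes to order at most $2\deg Q$ at every point of $\bar K^r$.
\end{lemma}

\begin{proof}
The map $(\varphi^\ell,\dots,\varphi^\ell)$ is \'etale away from the hyperplanes $x_i=c$, where $c$ is a critical point of $\varphi^\ell$. Such a hyperplane maps onto a hyperplane $x_i=w$ with $w$ postcritical, on which $Q$ does not vanish identically. Hence the map is \'etale at each generic point of $\{Q^{[\ell]}=0\}$, and the first claim follows.

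The critical points of $\varphi$ are simple. By Lemma \ref{lem:valuation}, a forward orbit meets the set of critical points at most once. Thus $\varphi^\ell$ has local degree $1$ or $2$ at every point of $\bar K$. In suitable formal coordinates $u_i$, the expansion of $Q^{[\ell]}$ at any point is therefore obtained from a Taylor expansion of $Q$ by substituting $u_i$ or $u_i^2$ for the $i$th variable. This gives the second claim.
\end{proof}

The next result shows that, apart from the obvious exceptions, an irreducible polynomial becomes admissible when one variable is set equal to a suitable postcritical element.

\begin{lemma}\label{lem:slice}
Let $F\in\Lambda[x_1,\dots,x_r]$ be irreducible over $K$. Suppose that it involves $x_i$ and at least one other of the variables $x_l$. Then one of the following holds.
\begin{enumerate}
\item For some $j\geq1$, substituting $x_i=\varphi^j(\Gamma_i)$ in $F$ gives an admissible polynomial.
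\item Up to a factor in $K^*$, the polynomial $F$ is $x_l-\varphi^e(x_i)$ or $x_i-\varphi^e(x_l)$, for some $l\neq i$ and $e\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_j=\varphi^j(\Gamma_i)$, and suppose that (1) fails. The polynomial $F$ is irreducible over $K(x_i)$, and hence geometrically square-free. As the $v_j$ are distinct, substituting $x_i=v_j$ gives a non-zero square-free polynomial for all large $j$. So there are indices $l\neq i$ and $u$ such that, for infinitely many $j$, this polynomial is divisible by $x_l-z_j$, where $z_j=\varphi^{m_j}(\Gamma_u)$ for some $m_j\geq1$.

Regard $F$ as a polynomial in the remaining variables, with coefficients in $K[x_i,x_l]$. These coefficients all vanish at the infinitely many points $(v_j,z_j)$, so they have a non-constant common factor. By irreducibility $F\in K[x_i,x_l]$, and $F(v_j,z_j)=0$.

Two distinct terms of $F(v_j,z_j)$ must have the same absolute value. Passing to a subsequence and applying Lemma \ref{lem:valuation}, we obtain fixed integers $(\alpha,\beta)\neq(0,0)$ and a real number $\kappa$ such that
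$$
\alpha d^{j-1}\theta_i+\beta d^{m_j-1}\theta_u=\kappa
$$
for infinitely many $j$. If $\alpha=0$, then $z_j$ is a constant $z$ and $x_l-z$ divides $F$. This is impossible, since $F$ is irreducible and involves $x_i$.

Hence $\alpha\neq0$, and $\beta d^{m_j-j}\theta_u$ tends to the non-zero limit $-\alpha\theta_i$. It follows that $m_j-j$ equals a constant $e$ for large $j$ in the subsequence, and that $\alpha\theta_i+\beta d^e\theta_u=0$. Linear independence forces $u=i$. Thus $\{F=0\}$ has infinitely many points in common with the irreducible curve $x_l=\varphi^e(x_i)$ if $e\geq0$, or with $x_i=\varphi^{-e}(x_l)$ if $e<0$. This gives (2).
\end{proof}

\section{Vojta's conjecture and ramified primes}\label{s:vojta}

In this section we prove Theorem \ref{thm:primes}.

\subsection{Repeated factors of polynomial values}

Let $X$ be a smooth projective variety over $k$ and let $D$ be an effective divisor on $X$. Fix non-negative Weil functions $\lambda_{D,\fP}$. For a point $P\notin D$ with residue field $L=k(P)$, they are normalised so that $\lambda_{D,\fP}(P)$ is $\log\Norm\fP$ times the intersection multiplicity of $P$ and $D$ at $\fP$, up to the usual bounded error at primes above a finite set. The truncated counting function is
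$$
N^{(1)}_S(D,P)=\frac1{[L:\QQ]}\sum_{\fP}\min\{\lambda_{D,\fP}(P),\log\Norm\fP\},
$$
where $\fP$ runs over primes of $L$ not lying above $S$.

\begin{conjecture}[Vojta {\cite[Conj.~2.3]{Voj}}]\label{con:V}
Let $X$ be a smooth projective variety over $k$, let $D$ be a reduced simple normal crossings divisor, and let $A$ be a big divisor. Let $\nu\geq1$ and $\ve>0$. Then there is a proper closed subset $Z\subset X$ such that
$$
h_{K_X+D}(P)\leq N^{(1)}_S(D,P)+\delta(k(P))+\ve h_A(P)+O(1)
$$
for all $P\in X(\bar k)\setminus Z$ with $[k(P):k]\leq\nu$.
\end{conjecture}

Vojta shows in \cite{Voj} that this follows from his earlier conjecture for points of bounded degree, in which the counting function is not truncated. We assume Conjecture \ref{con:V} for the rest of this section. The point of the next lemma is that the coefficient $6\mu$ does not depend on the degree of $Q$.

\begin{lemma}\label{lem:vojta}
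Let $s,\mu\geq1$. Let $Q\in\Lambda[y_1,\dots,y_s]$ be non-zero and square-free over $K$, and suppose that it vanishes to order at most $\mu$ at every point of $\bar K^s$. Then there are a non-zero $F\in\Lambda[y_1,\dots,y_s]$ and a constant $C$ with the following property.

Let $P=(\bb,\y)\in\Aff^d\times\Aff^s$ be any $S$-integral algebraic point such that $F(P)\neq0$ and $L=k(P)$ has degree at most $r!$ over $k$. Put $\Theta=h(\bb)+\delta(L)+1$. Then $Q(P)\neq0$ and
\begin{equation}\label{eq:exc}
\exc_L(Q(P))\leq6\mu\sum_{i=1}^sh(y_i)+C\Theta.
\end{equation}
If $s=1$, then we also have
\begin{equation}\label{eq:rad}
\rad_L(Q(P))\geq(\deg Q-3)h(y_1)-C\Theta.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=\Aff^d\times\Aff^s$ and $X_0=\PP^d\times(\PP^1)^s$. Let $\pi:X\to X_0$ be a log resolution over $k$ of the closure of $\{Q=0\}\subset Y$. Write
$$
K_X=\pi^*K_{X_0}+J,\qquad J=\sum_Ek_EE,
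$$
where the sum is over exceptional prime divisors and each $k_E\geq1$. We are free to remove proper closed subsets of $Y$, by absorbing them into $\{F=0\}$. In particular we may view $P$ as a point of $X$ which lies on none of the divisors below.

Call a prime divisor on $X$ \emph{vertical} if it does not dominate $\PP^d$. Such a divisor is a component of the pull-back of a hypersurface in $\PP^d$, so its height at $P$ is $O(\Theta)$. Decompose the divisor of the rational function $Q$ on $X$ as
$$
\operatorname{div}(Q)=D+M+V+I.
$$
Here $I$ collects the components which do not meet $\pi^{-1}(Y)$. Of the other components, $V$ collects the vertical ones, $M$ the non-vertical exceptional ones, and $D$ the rest. The divisors $D$, $M$ and $V$ are effective. As $Q$ is square-free over $K$, the divisor $D$ is reduced, and it has simple normal crossings.

The log canonical threshold of a hypersurface in a smooth variety is at least the reciprocal of its largest multiplicity \cite[Lem.~8.10]{Kol}. Applying this on the generic fibre over $\PP^d$, we find that each component $E$ of $M$ satisfies
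$$
\ord_EQ\leq\mu(k_E+1)\leq2\mu k_E.
$$
Hence $M\leq2\mu J$, and so $h_M(P)\leq2\mu h_J(P)+O(1)$.

We apply Conjecture \ref{con:V} with $A=\pi^*\mathcal{O}(1,\dots,1)$ and $\ve=1$. Since $-K_{X_0}=\mathcal{O}(d+1,2,\dots,2)$, this yields
\begin{equation}\label{eq:key}
\bigl(h_D(P)-N_S^{(1)}(D,P)\bigr)+h_J(P)\leq3\sum_{i=1}^sh(y_i)+O(\Theta).
\end{equation}
Each of the two terms on the left is bounded below by a constant.

Let $\fP$ be a prime of $L$ not above $S$. Since $P$ is $\fP$-integral on $Y$, the divisor $I$ contributes only a bounded amount to the local height of $\operatorname{div}(Q)$. Thus
\begin{equation}\label{eq:local}
\ord_\fP(Q(P))\log\Norm\fP=\lambda_{D,\fP}(P)+\lambda_{M,\fP}(P)+\lambda_{V,\fP}(P)+O(1),
\end{equation}
where the error term vanishes unless $\fP$ lies above a fixed finite set of primes. Subtract $\log\Norm\fP$, take positive parts and sum over $\fP$. We obtain
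\begin{align*}
\exc_L(Q(P))&\leq h_D(P)-N_S^{(1)}(D,P)+h_M(P)+h_V(P)+O(1)\\
&\leq2\mu\bigl(h_D(P)-N_S^{(1)}(D,P)+h_J(P)\bigr)+O(\Theta).
\end{align*}
Together with \eqref{eq:key}, this gives \eqref{eq:exc}.

Suppose now that $s=1$. The generic fibre of $X\to\PP^d$ is $\PP^1_K$, and $D$ has degree $\deg Q$ on it. So $D$ is linearly equivalent to $\pi^*\mathcal{O}(0,\deg Q)$ modulo vertical divisors, whence $h_D(P)=(\deg Q)h(y_1)+O(\Theta)$. By \eqref{eq:local} we have $\rad_L(Q(P))\geq N_S^{(1)}(D,P)-O(1)$. Thus \eqref{eq:rad} also follows from \eqref{eq:key}.
\end{proof}

\subsection{Avoiding the exceptional set}

To use Lemma \ref{lem:vojta} along critical orbits we need to know that $F$ does not vanish on them. We prove this together with the estimates that it implies. In what follows $\rad$ and $\exc$ are computed in $L_f=k(\bb)$.

\begin{proposition}\label{prop:orbits}
Put $c_3=c_1/(2d^2)$.
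\begin{enumerate}
\item For each non-zero $F\in\Lambda[x_1,\dots,x_r]$, we eventually have $F(\bb,\x_n)\neq0$.
\item For each admissible $Q$ and each $\ve>0$, we eventually have $Q(\bb,\x_n)\neq0$ and
$$
\exc(Q(\bb,\x_n))\leq\ve d^n\log B.
$$
\item For each $i$, the numbers $z=f^n(\gamma_i)$ and $z=f^n(\gamma_i)-\gamma_i$ eventually satisfy $z\neq0$ and
$$
\rad(z)\geq c_3d^n\log B.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $f$ satisfies the conclusions of Lemma \ref{lem:size}. Let $(1)_s$ and $(2)_s$ denote statements (1) and (2) for polynomials which involve at most $s$ of the variables $x_1,\dots,x_r$. We shall prove $(1)_1$, and then the implications
$$
(1)_1\Rightarrow(3),\qquad(1)_s\Rightarrow(2)_s,\qquad(1)_s\Rightarrow(1)_{s+1}\qquad(s\geq1).
$$

\smallskip
\emph{Proof of $(1)_1$.} Suppose first that $F\in\Lambda$. The product of the images of $F$ under all permutations of the $\Gamma_i$ is a non-zero polynomial in the coefficients of $\varphi$. Hence $F(\bb)\neq0$ for $100\%$ of $f$.

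Now suppose that $F$ involves only $x_i$. Its leading coefficient is non-zero at $\bb$ for $100\%$ of $f$. For these $f$, the equation $F(\bb,\x_n)=0$ implies that $h(f^n(\gamma_i))\ll_F\log B$. By Lemma \ref{lem:size}(2), this bounds $n$ in terms of $F$.

\smallskip
\emph{Proof that $(1)_1$ implies $(3)$.} Let $Q$ be $x_i$ or $x_i-\Gamma_i$. Both are admissible, by Lemma \ref{lem:valuation}. Apply Lemma \ref{lem:vojta} to $Q^{[2]}$, which is square-free of degree $d^2\geq4$. By $(1)_1$, the resulting polynomial $F$ is eventually non-zero at $(\bb,\x_{n-2})$. Then \eqref{eq:rad} gives
$$
\rad(Q(\bb,\x_n))\geq c_1d^{n-2}\log B-O(\log B).
$$
This is at least $c_3d^n\log B$ once $n$ exceeds a constant.

\smallskip
\emph{Proof that $(1)_s$ implies $(2)_s$.} Put $\mu=2\deg Q+1$ and choose $\ell$ such that $6\mu sc_2d^{-\ell}\leq\ve/2$. By Lemma \ref{lem:pullback} we may apply Lemma \ref{lem:vojta} to $Q^{[\ell]}$, with this value of $\mu$. The resulting polynomial $F$ involves at most $s$ of the variables. By $(1)_s$ it is eventually non-zero at $(\bb,\x_{n-\ell})$. Then \eqref{eq:exc} gives
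$$
\exc(Q(\bb,\x_n))\leq\tfrac12\ve d^n\log B+O_{Q,\ell}(\log B),
$$
which is enough once $n$ exceeds a constant.

\smallskip
\emph{Proof that $(1)_s$ implies $(1)_{s+1}$.} We may use $(2)_s$ and (3). After factorising and scaling, we may assume that $F$ is irreducible in $(\Lambda\otimes k)[x_1,\dots,x_r]$ and involves exactly $s+1\geq2$ of the variables $x_1,\dots,x_r$. Let $x_i$ be one of them. By Gauss's lemma $F$ is irreducible over $K$, so Lemma \ref{lem:slice} applies. In case (2) of that lemma the factor in $K^*$ lies in $k^*$, and the result follows from Lemma \ref{lem:size}(3).

In case (1) we have an integer $j\geq1$ such that the polynomial $Q$ obtained from $F$ by putting $x_i=\varphi^j(\Gamma_i)$ is admissible. It involves at most $s$ variables. Suppose that $n>j$ and $F(\bb,\x_n)=0$. Then, in the ring of $S$-integers of $L_f$,
$$
f^n(\gamma_i)-f^j(\gamma_i)\quad\text{divides}\quad Q(\bb,\x_n).
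$$
Now $\gamma_i$ is a critical point of $f^j$, so the monic polynomial $(y-\gamma_i)^2$ divides $f^j(y)-f^j(\gamma_i)$. Taking $y=f^{n-j}(\gamma_i)$, we see that
$$
z^2\quad\text{divides}\quad Q(\bb,\x_n),\qquad\text{where }z=f^{n-j}(\gamma_i)-\gamma_i.
$$
Apply (3), and apply $(2)_s$ with $\ve=c_3d^{-j}/2$. Eventually both $z$ and $Q(\bb,\x_n)$ are non-zero, and the divisibility would give
$$
c_3d^{n-j}\log B\leq\rad(z)\leq\exc(Q(\bb,\x_n))\leq\tfrac12c_3d^{n-j}\log B.
$$
This is absurd, so eventually $F(\bb,\x_n)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:primes}}

We first note that, for $100\%$ of $f$, we have $R_m(f)\neq0$ for all $m\geq1$. For large $m$ this is Proposition \ref{prop:orbits}(1) with $F=x_1\cdots x_r$. For each of the finitely many other $m$, it is the same statement with $F=\prod_i\varphi^m(\Gamma_i)\in\Lambda$.

Choose $\ell$ such that $(1+rc_2)d^{-\ell}<c_3$, and put
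$$
Q=\prod_{i=1}^r\prod_{j=0}^{\ell}\varphi^j(x_i).
$$
We claim that $Q$ is admissible. Since $0$ is not postcritical, each $\varphi^j$ is separable and has no postcritical root. Moreover, $0$ is not periodic under $\varphi$, as one sees by specialising to $x^d+1$. Hence the $\varphi^j$ are pairwise coprime, and the claim follows.

By Proposition \ref{prop:orbits}(2), the number
$$
\Pi=Q(\bb,\x_{n-\ell})=R_{n-\ell}(f)\cdots R_n(f)
$$
eventually satisfies $\exc(\Pi)\leq d^{n-\ell}\log B$.

Give each prime $\fp\notin S$ of $\fo$ the weight $\log\Norm\fp/[k:\QQ]$. The following three statements hold eventually.
\begin{itemize}
\item The primes dividing $R_n(f)$ have total weight at least
$$
\rad(f^n(\gamma_1))\geq c_3d^n\log B.
$$
\item The primes with $\fp^2\mid\Pi$ have total weight at most $d^{n-\ell}\log B$. Indeed, if $\fP$ lies above such a prime with ramification index $e$, then $\ord_\fP\Pi-1\geq e$. So $\fp$ contributes at least its weight to $\exc(\Pi)$.
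\item The primes dividing some $R_m(f)$ with $1\leq m<n-\ell$ have total weight at most
$$
\sum_{1\leq m<n-\ell}h(R_m(f))\leq rc_2d^{n-\ell}\log B.
$$
\end{itemize}
By the choice of $\ell$, some prime $\fp$ of the first kind is of neither of the other two kinds. It has $\ord_\fp R_n(f)=1$ and $\ord_\fp R_m(f)=0$ for $1\leq m<n$. \qed

\section{An application of the sieve}\label{s:sieve}

In this section we prove Theorem \ref{thm:criterion}, without using Vojta's conjecture. We look for a prime modulo which $0$ is a fixed point of $f$. At such a prime the same residue occurs at every level of the tree, so one factorisation modulo $\fp$ gives information about all levels. This is a condition of codimension one on $f$, and a sieve shows that almost every $f$ meets it at some prime. Sieving for a prime with a prescribed reduction type of codimension one is a known technique; see Bright, Browning and Loughran \cite[\S 6]{BBL}, for example.

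\begin{proposition}\label{prop:sieve}
For $100\%$ of $f$ the following is true for every $n\geq1$. If $f^n$ is irreducible over $k$ and $\alpha$ is one of its roots, then the Galois group of $f(x)-\alpha$ over $k(\alpha)$ is $2$-transitive.
\end{proposition}

Let us first check that this suffices.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $f$ be as in Proposition \ref{prop:sieve} and let $\tau\in G_n(f)$ be a transposition. An automorphism of the tree which moves a vertex at level $n-1$ moves at least $2d$ vertices at level $n$. So $\tau$ exchanges two children of a single root $\alpha$ of $f^{n-1}$.

As $G_{n-1}(f)=W_{n-1}$, the polynomial $f^{n-1}$ is irreducible. Hence the stabiliser of $\alpha$ in $G_n(f)$ acts $2$-transitively on the children of $\alpha$. On conjugating $\tau$, we see that $G_n(f)$ contains every transposition of two children of $\alpha$. By transitivity the same holds for every root of $f^{n-1}$. These transpositions generate the kernel of $W_n\to W_{n-1}$, so $G_n(f)=W_n$.
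\end{proof}

\subsection{Local densities}

Let $\lambda$ be a partition of $d$ and let $\fp$ be a prime of $\fo$, with residue field $\FF_\fp$. Let $\Omega_\fp(\lambda)$ be the set of polynomials
$$
g(x)=x(x-\beta)q(x)\in\FF_\fp[x]
$$
such that $\beta\in\FF_\fp$, the polynomial $q$ is monic of degree $d-2$, we have $\beta q(0)q(\beta)\neq0$, and $g(x)-\beta$ is square-free with factorisation type $\lambda$.

\begin{lemma}\label{lem:density}
There is a constant $c>0$ such that $\#\Omega_\fp(\lambda)\geq c(\Norm\fp)^{d-1}$ whenever $\Norm\fp$ is sufficiently large.
\end{lemma}

\begin{proof}
Regard $\beta$ and the non-leading coefficients of $q$ as $d-1$ independent variables over $\bar\QQ$. We claim that
$$
\psi(x)=x(x-\beta)q(x)-\beta
$$
has Galois group $S_d$. For any specialisation of $q$, the equation $\psi=0$ defines the cover
$$
\beta=\frac{x^2q(x)}{xq(x)+1}
$$
of degree $d$. Its monodromy group embeds in the Galois group of $\psi$ as a permutation group. The cycle lengths of the local monodromy at $\beta=0$ are the multiplicities of the roots of $x^2q(x)$.

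Taking $q=x^{d-2}$ gives a $d$-cycle, which proves the claim when $d=2$. When $d\geq3$, taking $q=x^{d-3}(x-1)$ gives a $(d-1)$-cycle, and taking $q$ square-free with $q(0)\neq0$ gives a transposition. A $2$-transitive group which contains a transposition is $S_d$, so the claim follows.

We now use the Chebotarev theorem over finite fields, that is, the Lang--Weil estimate \cite{LW} for the twists of the Galois closure of $\psi$. It shows that $\psi$ is square-free of type $\lambda$ for $(c_\lambda+o(1))(\Norm\fp)^{d-1}$ pairs $(\beta,q)$ over $\FF_\fp$. Here $c_\lambda>0$ is the proportion of elements of $S_d$ with cycle type $\lambda$. Only $O((\Norm\fp)^{d-2})$ pairs have $\beta q(0)q(\beta)=0$, and each $g$ arises from at most $d$ pairs. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sieve}}

Fix $\lambda$. By Lemma \ref{lem:density} and the Chinese remainder theorem, there is a constant $z_0$ with the following property. For every $z$, the polynomials $f$ whose reduction lies in $\Omega_\fp(\lambda)$ for no prime $\fp$ have upper density at most
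$$
\prod_{z_0<\Norm\fp\leq z}\left(1-\frac{c}{\Norm\fp}\right).
$$
This tends to $0$ as $z\to\infty$. So $100\%$ of $f$ have, for each partition $\lambda$, a prime $\fp$ such that $f\bmod\fp$ lies in $\Omega_\fp(\lambda)$.

Take such an $f$, $\lambda$ and $\fp$, with associated residue $\beta$. Modulo $\fp$ we have $f(\beta)=f(0)=0$. Hence
$$
f^n(\beta)=0\quad\text{and}\quad(f^n)'(\beta)=f'(\beta)f'(0)^{n-1}\neq0
$$
in $\FF_\fp$, for every $n\geq1$. By Hensel's lemma, $f^n$ has a root in $\fo_\fp$ which reduces to $\beta$.

Suppose that $f^n$ is irreducible, with root $\alpha$. Then there is a $k$-embedding $k(\alpha)\to k_\fp$ under which $\alpha$ reduces to $\beta$. The reduction of $f(x)-\alpha$ is square-free of type $\lambda$, so its Galois group over $k(\alpha)$ contains a Frobenius element of cycle type $\lambda$. Taking $\lambda=(d)$ and $\lambda=(d-1,1)$, we conclude that this group is $2$-transitive. \qed

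\end{document}
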